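\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\qform}[1]{{\left\langle{#1}\right\rangle}}
\newcommand{\pform}[1]{{\langle\!\langle{#1}\rangle\!\rangle}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{{\mathbb F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cores}{cor}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Totally decomposable involutions]{Totally decomposable involutions of arbitrary degree and index}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

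\begin{abstract}
Consider a tensor product of quaternion algebras with involution, of orthogonal type and of index $k$, over a field of characteristic different from $2$. We prove that, over an extension of odd degree, it has a decomposition with at most $k-1$ non-split factors. This bound is optimal for every $k$. If the degree is large enough, one split factor can be detached over the base field itself. We also obtain a chain equivalence theorem for quadratic forms with trivial discriminant and Clifford algebra of any given index.
\end{abstract}

\maketitle

An algebra with involution is called \emph{totally decomposable} if it is a tensor product of quaternion algebras with involution. These products play the role of Pfister forms in the theory of involutions (see~\cite{BPQ} and~\cite[Ch.~9]{Sh}). When the index is small compared with the degree, one expects that the product can be rewritten so that most factors are split. The involution is then a Pfister multiple of an involution of small degree.

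For split algebras, this is Shapiro's Pfister Factor Conjecture. It was proved by Becher~\cite{Becher}, who also settled the case of index $2$. Masquelein, Qu\'eguiner-Mathieu and Tignol~\cite[Thm~1.1]{MQT} treated orthogonal involutions of degree $8$ and index $4$. They detached one split factor, and deduced by triality the theorem of Izhboldin and Karpenko~\cite[Thm~16.10]{IK00} on $8$-dimensional quadratic forms. By an example of Sivatski~\cite[Prop.~5]{Siv}, the remaining factor cannot always be chosen totally decomposable. These proofs depend on conics or on exceptional isomorphisms, and we know of no published result of this kind in larger degree and index, in characteristic different from $2$.

In this paper we solve the problem for orthogonal involutions of every degree and every index $k$, up to an extension of odd degree: the number of non-split factors that may be needed is exactly $k-1$ (Thms~\ref{dec.thm} and~\ref{sharp.thm}). The theorem of~\cite{MQT} is also extended to every index without enlarging the base field (Thm~\ref{base.thm}). On the side of quadratic forms, we obtain a description of the forms in $I^2$ of any dimension with Clifford algebra of index $k$ (Thm~\ref{forms.thm}).

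The method is to modify a given decomposition by a long chain of elementary moves. In the generic situation, the base field embeds in $\R$ and the chains form a dense open subset of a closed manifold. A Stiefel--Whitney number of this manifold shows that a suitable set of chains ending with a split factor has odd cardinality. Letting chains vary in a family and computing a degree is an idea of Rost~\cite{Rost}. The manifolds and operators we use are modelled on those of Bott and Samelson~\cite{BS} and Demazure~\cite{Dem}.

\section{Notations and statement of the theorems}

The base field $F$ has characteristic different from $2$. Our general references are~\cite{KMRT} and~\cite{Lam}. We write $\pform{a_1,\dots,a_r}=\bigotimes_i\qform{1,-a_i}$. For a quadratic form $\phi$, the signed discriminant is $d_\pm(\phi)$, and $\Ad_\phi$ is the split algebra with the involution adjoint to $\phi$. The letter $k$ always denotes a power of $2$, possibly $1$.

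\begin{thm}
\label{dec.thm}
Let $(A,\sigma)$ be a totally decomposable $F$-algebra with orthogonal involution, of degree $2^n$ and index $k\leq n$. There is a field extension $L/F$ of odd degree such that
\[(A,\sigma)_L\simeq(B,\tau)\ot\Ad_\pi,\]
where $(B,\tau)$ is a tensor product of $k-1$ quaternion algebras with orthogonal involution, and $\pi$ is an $(n-k+1)$-fold Pfister form over $L$.
\end{thm}

The proof occupies \S\S\,\ref{frames.sec}--\ref{dec.sec}. In \S\,\ref{sharp.sec} we show that $k-1$ cannot be lowered:

\begin{thm}
\label{sharp.thm}
For every $k\geq2$, there is a totally decomposable algebra with orthogonal involution of degree $2^{k-1}$ and index $k$, over a field of characteristic $0$, with the following property. Over no extension of odd degree does it have a decomposition into quaternion algebras with involution in which one factor is split.
\end{thm}

For $k=4$, the algebra $B$ of Theorem~\ref{dec.thm} has degree $8$. Applying~\cite[Thm~1.1]{MQT} to it (this is the case $(n,k)=(3,4)$ of Theorem~\ref{base.thm} below), we get:

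\begin{cor}
Every totally decomposable algebra with orthogonal involution of index $4$ becomes isomorphic, over an extension of odd degree, to $(D,\theta)\ot\Ad_\pi$ for a biquaternion division algebra with orthogonal involution $(D,\theta)$ and a Pfister form $\pi$.
\end{cor}

We do not know whether one can take $L=F$ in Theorem~\ref{dec.thm}. The next result, proved in \S\,\ref{base.sec}, holds over $F$. It does not assert that $(B,\tau)$ is totally decomposable.

\begin{thm}
\label{base.thm}
Let $(A,\sigma)$ be a totally decomposable $F$-algebra with orthogonal involution, of degree $2^n$ and index $k$. Assume that $2n-1>k(k-1)/2$, or that $(n,k)=(3,4)$. Then $(A,\sigma)\simeq(B,\tau)\ot\Ad_{\pform{\la}}$ for some $\la\in F^\times$ and some $F$-algebra with orthogonal involution $(B,\tau)$.
\end{thm}

To state the result on quadratic forms, let us call \emph{elementary transformation} the passage from a form $\phi_1\perp\phi_2$ to $\qform{\la}\phi_1\perp\phi_2$, where $\dim\phi_1$ is even and $\la\in F^\times$ is represented by $\pform{d_\pm(\phi_1)}$. The Witt class changes by $\pform{\la}\phi_1\in I^3F$, so the discriminant and the Clifford invariant are preserved. Two forms are \emph{chain equivalent} if they are joined by a sequence of elementary transformations.

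\begin{thm}
\label{forms.thm}
Let $\phi$ be an even-dimensional quadratic form over $F$ with trivial discriminant and Clifford algebra of index $k$.

(a) Over an extension of odd degree, $\phi$ is chain equivalent to the orthogonal sum of a hyperbolic form and a form of dimension at most $2k$.

(b) Assume $\dim\phi\geq6k-4$. A form of the same dimension becomes chain equivalent to $\phi$ over an extension of odd degree if and only if it has trivial discriminant and the same Clifford invariant as $\phi$.
\end{thm}

This is proved in \S\,\ref{forms.sec}. For $k=4$, part (a) reduces forms of any dimension to the transfers of forms similar to two-fold Pfister forms that were studied in~\cite{IK00} and~\cite{MQT}. Part (b) amounts to a chain lemma for long tensor products of quaternion algebras. For chain lemmas with few factors, valid over the base field, see~\cite{Siv12},~\cite{CV} and~\cite{Baek}.

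\section{Frames and moves}
\label{frames.sec}

Let $(V,q)$ be the hyperbolic quadratic space of dimension $2n$ over $\F_2$, with polar form $v\cdot w$. Fix a symplectic basis $u_1,u_1',\dots,u_n,u_n'$ on which $q$ vanishes.

A \emph{frame} of a central simple $F$-algebra $A$ of degree $2^n$ is a family $(\eps_v)_{v\in V}$ of invertible elements such that
\[\eps_v\eps_w\in F^\times\eps_{v+w}\quad\mbox{and}\quad\eps_v\eps_w=(-1)^{v\cdot w}\eps_w\eps_v.\]
(Modulo scalars, this is an armature in the sense of Tignol.) A frame is a basis of $A$. The elements $\eps_{u_i}$ and $\eps_{u_i'}$ generate a quaternion algebra, and $A$ is the tensor product of these $n$ subalgebras. The linear map $\eps_v\mapsto(-1)^{q(v)}\eps_v$ is an involution, and it restricts to an orthogonal involution on each factor.

Every totally decomposable orthogonal involution arises in this way. Indeed, each quaternion factor has a standard basis consisting of symmetric and skew-symmetric elements. The signs of the products of these elements define a quadratic form over $\F_2$. This form is hyperbolic because the symmetric products outnumber the skew-symmetric ones.

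The map $d\colon V\to F^\times/F^{\times2}$ given by $d(v)=\eps_v^2$ satisfies
\[d(v+w)=(-1)^{v\cdot w}d(v)d(w).\]
Any map with this property is called a \emph{square map}. It is determined by its values on the basis, which are arbitrary. Hence it comes from a framed algebra, unique up to isomorphism and rescaling of the frame. We denote the corresponding algebra with involution by $(A_d,\sigma_d)$.

Let $v\in V$ be non-zero and let $\la\in F^\times$ be represented by $\pform{d(v)}$. The \emph{move} with direction $v$ and multiplier $\la$ replaces $d$ by the square map
\[d'(w)=\la^{v\cdot w}d(w).\]
The same move leads from $d'$ back to $d$.

\begin{lem}
\label{move.lem}
We have $A_{d'}\simeq A_d$. If $q(v)=1$, then $(A_{d'},\sigma_{d'})\simeq(A_d,\sigma_d)$.
\end{lem}

\begin{proof}
Write $\la=g\bar g$, where $g=x+y\eps_v$ and $\bar g=x-y\eps_v$ with $x,y\in F$. Put
\begin{equation}
\label{move.eq}
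\eps'_w=\eps_w\ \mbox{ if }v\cdot w=0,\qquad\eps'_w=g\eps_w\ \mbox{ if }v\cdot w=1.
\end{equation}
In the first case $\eps_w$ commutes with $g$, and in the second case $\eps_wg=\bar g\eps_w$. So $\eps'_w\eps'_{w'}=c\,\eps_w\eps_{w'}$, where $c$ is $1$, $g$ or $\la$ according as none, one or both of $v\cdot w$ and $v\cdot w'$ are equal to $1$. Hence $(\eps'_w)$ is a frame of $A_d$ with square map $d'$. If $q(v)=1$, then $\sigma_d(g)=\bar g$, and it follows that $\sigma_d(\eps'_w)=(-1)^{q(w)}\eps'_w$ for all $w$.
\end{proof}

Theorems~\ref{dec.thm} and~\ref{forms.thm} both rest on the following statement.

\begin{prop}
\label{main.prop}
Assume $k\leq n$ and put $N=k2^{n-1}$. There are vectors $v_1,\dots,v_N\in V$ with $q(v_j)=1$ and the following property. Let $d$ be a square map over any field $F$ of characteristic different from $2$, with $\ind A_d\leq k$. Then, over some extension of odd degree, successive moves with directions $v_1,\dots,v_N$ lead from $d$ to a square map $d'$ with $d'(u_n)=1$.
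\end{prop}

The directions are found in the next section, and the multipliers in \S\,\ref{dec.sec}. In these two sections we write $u=u_n$.

\section{A characteristic number of the extraspecial group}
\label{coh.sec}

All cohomology groups have coefficients in $\F_2$. The real algebra with square map $v\mapsto(-1)^{q(v)}$ is split. Write it as $\End_\R(S)$, and choose its frame $(e_v)$ so that $e_v^2=(-1)^{q(v)}$. Then $E=\{\pm e_v\}$ is an extraspecial group with $E/\{\pm1\}=V$. We fix an $E$-invariant scalar product on $S$ and a universal principal $O(S)$-bundle $\mathcal E$. For a closed subgroup $G\subset O(S)$, we put $BG=\mathcal E/G$. Let $H=H^*(BE)$, so that $H^1=V^*$. For $v\in V$, let $\alpha_v\in H^1$ be the linear form $w\mapsto v\cdot w$.

Suppose $q(v)=1$. The circle $T_v=\{\exp(\theta e_v):\theta\in\R\}\subset O(S)$ is normalized by $E$, and $T_v\cap E=\{\pm1,\pm e_v\}$. Put $G_v=T_vE$. The projection $p\colon BE\to BG_v$ is a bundle with fibre a circle. With $p_*$ denoting integration along the fibres, we define
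\[\partial_v=p^*p_*\colon H^i\to H^{i-1}.\]
The element $(1+e_v)/\sqrt2\in T_v$ normalizes $E$, and it acts on $V$ as the reflection $s_v\colon w\mapsto w+(v\cdot w)v$. Right translation by this element is an involution of $BE$ over $BG_v$. The induced automorphism of $H$ is also denoted by $s_v$.

Choose $\beta\in V^*$ with $\beta(v)=1$. It restricts non-trivially to the fibres of $p$. By the Leray--Hirsch theorem, every $h\in H$ is uniquely of the form $h_0+\beta h_1$ with $h_0,h_1$ in the image of $p^*$, and then $\partial_vh=h_1$. Since $s_v$ fixes $h_0$ and $h_1$, and $s_v\beta=\beta+\alpha_v$, we obtain
\begin{align}
\label{refl.eq}
\alpha_v\,\partial_vh&=h+s_vh,\\
\label{leibniz.eq}
\partial_v(gh)&=(\partial_vg)\,h+(g+c_v\,\partial_vg)\,\partial_vh,\qquad\mbox{where }c_v=\partial_v(\beta^2).
\end{align}

Let $C\subset E$ be the centralizer of $e_u$. It has index $2$, and it acts on the eigenspace $S^-=\ker(1+e_u)$, which has dimension $2^{n-1}$. Let $\omega\in H^{2^{n-1}}(BC)$ be the top Stiefel--Whitney class of $S^-$, and put
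\[f=\cores_C^E(\omega^k)\in H^N.\]

\begin{prop}
\label{coh.prop}
If $k\leq n$, there are $v_1,\dots,v_N\in V$ with $q(v_j)=1$ such that $\partial_{v_1}\cdots\partial_{v_N}f=1$.
\end{prop}

We begin with a computation in $R=\F_2[x_1,\dots,x_n]$. Let $W_i$ be the span of $x_1,\dots,x_i$, and set
\[P_i(X)=\prod_{\chi\in W_i}(X+\chi),\qquad p_i=P_{i-1}(x_i),\qquad\Delta_i=p_{i+1}\cdots p_n=\prod_{\chi\in W_n\setminus W_i}\chi.\]
In particular $\Delta_n=1$. The polynomial $P_i$ is additive, so its derivative is its coefficient of $X$. This gives
\begin{equation}
\label{deriv.eq}
\sum_{\chi\in W_i}\frac{P_i(X+\chi)}{X+\chi}=\sum_{\chi\in W_i}\frac{P_i(X)}{X+\chi}=p_1\cdots p_i.
\end{equation}
For $i\neq j$, let $\rho_{ij}$ be the automorphism of $R$ that maps $x_i$ to $x_i+x_j$ and fixes the other variables. The operator $\delta_{ij}=x_j^{-1}(1+\rho_{ij})$ maps $R$ to itself and is linear over the polynomials fixed by $\rho_{ij}$.

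\begin{lem}
\label{poly.lem}
Let $J$ be a subset of $R$ that is stable under all the $\delta_{ij}$. If $J$ contains $\Delta_0\Delta_1\cdots\Delta_{n-1}$, then it contains $\Delta_0$. If $J$ contains $\Delta_1$, then it contains $1$.
\end{lem}

\begin{proof}
We first construct, for $1\leq r\leq n$, a product $\Theta_r$ of operators $\delta_{ij}$ with $j<i\leq r$, such that $\Theta_r(p_r/x_r)=1$. Let $\Theta_1$ be the identity. For $r>1$, formula~\eqref{deriv.eq} gives
\[\delta_{r1}\cdots\delta_{r,r-1}(p_r/x_r)=(p_1/x_1)\cdots(p_{r-1}/x_{r-1}).\]
Since $\Theta_l$ is linear over $p_m/x_m$ for $m>l$, we reach $1$ by applying $\Theta_1,\dots,\Theta_{r-1}$ in this order.

Now fix $i$ with $1\leq i\leq n-1$ and write $P=P_{i-1}$. Let $\Theta'_i$ be obtained from $\Theta_i$ by replacing the variable $x_i$ with $x_{i+1}$. It is linear over $P(x_{i+1})$. We have $p_{i+1}=P(x_{i+1})P(x_i+x_{i+1})$, and
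\[p_{i+1}\xrightarrow{\ \delta_{i,i+1}\ }\frac{P(x_{i+1})^2}{x_{i+1}}\xrightarrow{\ \Theta'_i\ }P(x_{i+1})\xrightarrow{\ \delta_{i+1,i}\ }\frac{P(x_i)}{x_i}\xrightarrow{\ \Theta_i\ }1.\]
All the substitutions involved preserve $W_l$, and hence fix $\Delta_l$, for every $l\neq i$. Since $\Delta_i=p_{i+1}\Delta_{i+1}$, we conclude that
\[g\Delta_i\in J\ \Longrightarrow\ g\Delta_{i+1}\in J\]
whenever $g$ is a product of polynomials $\Delta_l$ with $l\neq i$. Using this for $i=j,\dots,n-1$, we pass from $\Delta_0\cdots\Delta_j$ to $\Delta_0\cdots\Delta_{j-1}$, for any $j\geq1$. In the same way we pass from $\Delta_1$ to $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{coh.prop}]
Let $I^i\subset H^i$ be the space of classes killed by every product of $i$ operators $\partial_v$, and let $I=\bigoplus I^i$. (It is the analogue of the ideal of generalized invariants of Kac and Peterson~\cite{KP}.) We have $I^0=0$, and a homogeneous class of positive degree lies in $I$ if and only if all its images under the $\partial_v$ do. By~\eqref{leibniz.eq} and induction on the degree of $gh$, the subspace $I$ is an ideal. By~\eqref{refl.eq}, it is stable under the $s_v$. We assume $f\in I$ and derive a contradiction.

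Call \emph{Lagrangian} an $n$-dimensional subspace $U\subset V$ on which $q$ vanishes. Its preimage $\tilde U\subset E$ is an elementary abelian normal subgroup. So $H^*(B\tilde U)$ is a polynomial ring, and it contains the symmetric algebra of $U^*$. We write $h|_U$ for the restriction of a class $h$ to $\tilde U$. If $q(v)=1$, then $v\notin U=U^\perp$. Hence $\alpha_v|_U\neq0$ and $s_vU\neq U$. In particular, by~\eqref{refl.eq}, the restriction $(\partial_vh)|_U$ vanishes if $h$ vanishes on $U$ and on $s_vU$.

Fix the Lagrangian $U$ spanned by $u_1,\dots,u_n$, and let $x_1,\dots,x_n$ be the dual basis of $U^*$. Thus $R\subset H^*(B\tilde U)$. Define
\begin{align*}
J&=R\cap\{h|_U: h\in I\},\\
J_0&=R\cap\{h|_U: h\in I\mbox{ and }h|_{U'}=0\mbox{ for every Lagrangian }U'\neq U\}.
\end{align*}
These are ideals of $R$, because linear forms on $U$ extend to $V$.

\medskip
\emph{Step 1: $J$ and $J_0$ are stable under the $\delta_{ij}$.}
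Put $w=u_i$ and choose $v\in V$ with $\alpha_v|_U=x_j$. Adding $u_j$ to $v$ if necessary, we may assume $q(v)=1$. Then $v\cdot w=0$ and $q(v+w)=1$. The operator $\nabla=\partial_v+s_v\partial_{v+w}$ preserves $I$.

Let $U'$ be a Lagrangian containing $w$. The forms $\alpha_v$ and $\alpha_{v+w}$ agree on $U'$, and $s_v$ fixes $\alpha_{v+w}$. So~\eqref{refl.eq} yields
\[(\alpha_v\,\nabla h)|_{U'}=(h+s_vs_{v+w}h)|_{U'}.\]
The product of the commuting reflections $s_v$ and $s_{v+w}$ preserves $U'$ and acts on it by $y\mapsto y+(v\cdot y)w$. Therefore $(\nabla h)|_{U'}=0$ if $h|_{U'}=0$. For $U'=U$, this product induces $\rho_{ij}$ on $R$. Therefore $(\nabla h)|_U=\delta_{ij}(h|_U)$ if $h|_U\in R$.

The set of Lagrangians not containing $w$ is stable under $s_v$ and $s_{v+w}$. If $h$ vanishes on all of them, then so does $\nabla h$. This completes Step 1.

\medskip
\emph{Step 2: $J_0$ contains $\Delta_0\cdots\Delta_{n-1}$.}
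We use the double coset formula, and the fact that the corestriction from a proper subgroup of an elementary abelian $2$-group is zero. If $U'$ is a Lagrangian with $u\notin U'$, then $\tilde U'\not\subset C$, and so $f|_{U'}=0$.

As a representation of $\tilde U$, the space $S$ is the sum of the $2^n$ characters that are non-trivial on $-1$. Let $z\in H^1(B\tilde U)$ be a character occurring in $S^-$. The characters in the two eigenspaces of $e_u$ form the cosets $z+W_{n-1}$ and $z+x_n+W_{n-1}$. Since $k$ is a power of $2$, we get
\[f|_U=P_{n-1}(z)^k+P_{n-1}(z+x_n)^k=p_n^k.\]

Next consider the class
\[g_0=\cores_{\tilde U}^C\bigl(P_{n-1}(z)/z\bigr)\in H^{2^{n-1}-1}(BC).\]
It vanishes on every Lagrangian $U'\neq U$ containing $u$. The group $C/\tilde U$ fixes $R$ and permutes $z+W_{n-1}$ simply transitively, so $g_0|_U=p_1\cdots p_{n-1}$ by~\eqref{deriv.eq}.

We claim that $g_0$ is the restriction of a class $g\in H$. For $n=1$ this is clear, as $g_0=1$. For $n\geq2$, we have $C=E'\times\{1,e_u\}$, where $E'$ is the group defined like $E$ with $n-1$ in place of $n$. By Quillen's theorem~\cite[Thm~4.6]{Quillen}, the ring $H^*(BE')$ is generated by $H^1(BE')$ and one class of degree $2^{n-1}$. Hence $g_0$ is a polynomial in elements of $H^1(BC)=(u^\perp)^*$. These extend to $V$, which proves the claim.

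The class $gf\in I$ vanishes on every Lagrangian other than $U$, and it restricts to $\Delta_0p_n^{k-1}$ on $U$. Now $p_n$ divides each of $\Delta_1,\dots,\Delta_{n-1}$. Since $k\leq n$, the ideal $J_0$ contains $\Delta_0\cdots\Delta_{n-1}$.

\medskip
\emph{Step 3: conclusion.}
By Lemma~\ref{poly.lem}, there is $h\in I$ which restricts to $\Delta_0=x_1\Delta_1$ on $U$ and to $0$ on the other Lagrangians. Choose $v$ with $q(v)=1$ and $\alpha_v|_U=x_1$. Then $(\partial_vh)|_U=\Delta_1$ by~\eqref{refl.eq}, so $\Delta_1\in J$. The same lemma now gives $1\in J$, which contradicts $I^0=0$.
\end{proof}

\section{Proof of the decomposability theorem}
\label{dec.sec}

We first prove Proposition~\ref{main.prop}, with the directions $v_1,\dots,v_N$ supplied by Proposition~\ref{coh.prop}. The main case is the following.

\begin{lem}
\label{real.lem}
The conclusion of Proposition~\ref{main.prop} holds if $F$ is a subfield of $\R$ and $d(v)$ has sign $(-1)^{q(v)}$ for all $v\in V$.
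\end{lem}

\begin{proof}
Let $A=A_d$, with frame $(\eps_v)$. We identify $A_\R$ with $\End_\R(S)$ so that each $\eps_v$ is a real multiple of $e_v$. Changing signs if necessary, we assume that it is a positive multiple. Since $\ind A\leq k$, there is a left $A$-module $M$ with $M_\R\simeq S^k$.

\medskip
\emph{The variety of chains.}
Let $t_1,\dots,t_N$ be indeterminates. Put $\eps_w^{(0)}=\eps_w$, and define $\eps^{(j)}_w\in A[t_1,\dots,t_j]$ from $\eps^{(j-1)}_w$ by~\eqref{move.eq}, with $v=v_j$ and $g=t_j+\eps^{(j-1)}_{v_j}$. The corresponding multiplier is
\[\la_j=t_j^2-\bigl(\eps^{(j-1)}_{v_j}\bigr)^2\in F[t_1,\dots,t_j].\]
Let $Y\subset\mathbb A^{N+1}_F$ be defined by
\[y^2=\bigl(\eps_u^{(N)}\bigr)^2,\qquad\la_1\cdots\la_N\neq0.\]
It is an \'etale double cover of an open subset of $\mathbb A^N_F$. It suffices to find a closed point of odd degree on $Y$.

The element $\eta=y^{-1}\eps_u^{(N)}$ has square $1$ and reduced trace $0$. Its $(-1)$-eigenspaces in $M$ form a vector bundle $\mathcal M$ of rank $N$ on $Y$. Each $m\in M$ defines a section $(1-\eta)m$ of $\mathcal M$.

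\medskip
\emph{A compactification of $Y(\R)$.}
Writing $\times^E$ for the contracted product, let
\[Z_j=G_{v_1}\times^E\cdots\times^EG_{v_j}/E,\qquad\hat Z=G_{v_1}\times^E\cdots\times^EG_{v_N}/C,\]
and let $Z_0$ be a point. Multiplication defines maps $c_j\colon Z_j\to O(S)/E\subset BE$. The projection $Z_j\to Z_{j-1}$ is the pull-back of the circle bundle $BE\to BG_{v_j}$ along the map $Z_{j-1}\to BG_{v_j}$ induced by $c_{j-1}$. Hence $Z_j$ is a closed manifold of dimension $j$, and integration along the fibres takes $c_j^*h$ to $c_{j-1}^*\partial_{v_j}h$. Consequently,
\[\langle c_N^*f,[Z_N]\rangle=\partial_{v_1}\cdots\partial_{v_N}f=1.\]

At a point $[g_1,\dots,g_N]$ of the double cover $\hat Z$ of $Z_N$, put $g=g_1\cdots g_N$ and $\hat\eta=ge_ug^{-1}$. The $(-1)$-eigenspaces of $\hat\eta$ in $M_\R$ form a vector bundle $\hat{\mathcal M}$ on $\hat Z$. It is the bundle associated with the representation $(S^-)^k$ of $C$. By the definition of $f$, we have
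\begin{equation}
\label{odd.eq}
\langle w_N(\hat{\mathcal M}),[\hat Z]\rangle=\langle c_N^*f,[Z_N]\rangle=1.
\end{equation}

Let $Z^\circ\subset Z_N$ be the complement of the $N$ closed hypersurfaces $\{g_j\in E\}$, and let $\hat Z^\circ$ be its preimage in $\hat Z$. Each point of $Z^\circ$ has a unique representative with $g_j=\exp(\theta_je_{v_j})$ and $0<\theta_j<\pi/2$ for all $j$.

To $t\in\R^N$ we attach such angles, inductively, in such a way that
\begin{equation}
\label{conj.eq}
\eps_w^{(j)}\in\R_{>0}\cdot(g_1\cdots g_j)\,e_w\,(g_1\cdots g_j)^{-1}\quad\mbox{for all }w\in V.
\end{equation}
Suppose this holds for $j-1$, and let $c>0$ be the scalar that occurs for $w=v_j$. Then $\la_j=t_j^2+c^2>0$. Define $\theta_j$ by $t_j=c\cot2\theta_j$, so that $t_j+ce_{v_j}$ is a positive multiple of $g_j^2$. The element $g_je_wg_j^{-1}$ is equal to $e_w$ if $v_j\cdot w=0$, and to $g_j^2e_w$ otherwise. Hence~\eqref{conj.eq} holds for $j$.

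As $c$ depends smoothly on $t_1,\dots,t_{j-1}$, the map $t\mapsto\theta$ is a diffeomorphism $\R^N\to Z^\circ$. By~\eqref{conj.eq}, it lifts to a diffeomorphism $Y(\R)\to\hat Z^\circ$ under which $\eta$ corresponds to $\hat\eta$.

\medskip
\emph{Counting zeros.}
The sections $(1-\hat\eta)m$, for $m\in M_\R$, span every fibre of $\hat{\mathcal M}$. By Sard's theorem, for almost every $m$ the section is transverse to the zero section and has no zero on the hypersurfaces $\{g_j\in E\}$, whose dimension is smaller than the rank. By compactness, these conditions on $m$ are open. Since $M$ is dense in $M_\R$, they hold for some $m\in M$.

Let $\Sigma\subset Y$ be the zero scheme of the section $(1-\eta)m$ of $\mathcal M$. By~\eqref{odd.eq}, the number of real points of $\Sigma$ is odd. By transversality, they all lie in the open subscheme $\Sigma_0$ where $\Sigma$ is \'etale over $F$. The scheme $\Sigma_0$ is finite over $F$, and its non-real complex points come in conjugate pairs. So its degree is odd, and one of its closed points has odd degree.
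\end{proof}

Moves can be specialized by means of the next lemma.

\begin{lem}
\label{spec.lem}
Let $K$ be a valued field whose residue field $\bar K$ has characteristic different from $2$. There is a homomorphism $\mathrm{sp}\colon K^\times/K^{\times2}\to\bar K^\times/\bar K^{\times2}$ which is the reduction map on units. If $\la$ is represented by $\pform{a}$, then $\mathrm{sp}(\la)$ is represented by $\pform{\mathrm{sp}(a)}$.
\end{lem}

\begin{proof}
The square classes of units form a subspace of the $\F_2$-vector space $K^\times/K^{\times2}$. Reduction is well defined on this subspace, and we extend it linearly. Suppose $\qform{1,-a,-\la}$ is isotropic. Divide a non-trivial relation $y_1^2-ay_2^2-\la y_3^2=0$ by a term $c$ of least valuation, and reduce. Each term $c'$ of least valuation contributes an element of the square class $\mathrm{sp}(c')\,\mathrm{sp}(c)$, and the other terms contribute $0$. So $\qform{1,-\mathrm{sp}(a),-\mathrm{sp}(\la)}$ is isotropic.
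\end{proof}

\begin{proof}[Proof of Proposition~\ref{main.prop}]
Consider the Azumaya algebra $\bigotimes_{i=1}^n(a_i,b_i)$ over the ring $\Z[\frac12][a_i^{\pm1},b_i^{\pm1}]$, where the $a_i$ and $b_i$ are indeterminates. Let $X$ be its scheme of right ideals of reduced dimension $k$. It is smooth over this ring with geometrically integral fibres, so it is regular and integral. Let $K$ be its function field. Define a square map $d_0$ over $K$ by $d_0(u_i)=a_i$ and $d_0(u_i')=b_i$. Then $\ind A_{d_0}\leq k$.

Over $\Q(\sqrt{a_i},\sqrt{b_i})$, the scheme $X$ becomes a Grassmannian. Hence the field $K(\sqrt{a_i},\sqrt{b_i})$ is purely transcendental over $\Q$, and it embeds in $\R$. Under such an embedding the $a_i$ and $b_i$ are positive, so $d_0(v)$ has sign $(-1)^{q(v)}$. By Lemma~\ref{real.lem}, the required moves exist for $d_0$ over an extension $K_1/K$ of odd degree.

Now let $d$ be a square map over $F$ with $\ind A_d\leq k$. Representatives of the $d(u_i)$ and $d(u'_i)$, together with a right ideal of reduced dimension $k$ in $A_d$, define an $F$-point of $X$. Let $x\in X$ be its image, so that the residue field $\kappa(x)$ is contained in $F$. As $\mathcal O_{X,x}$ is regular, it is dominated by a valuation ring of $K$ with residue field $\kappa(x)$. Let $K^h$ be the henselization. The algebra $K_1\ot_KK^h$ has a field factor $K_2$ of odd degree over $K^h$. By Ostrowski's theorem, the residue degree $[\bar K_2:\kappa(x)]$ divides $[K_2:K^h]$, so it is odd. Therefore $\bar K_2\ot_{\kappa(x)}F$ has a residue field $L$ of odd degree over $F$.

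Apply Lemma~\ref{spec.lem} to $K_2$, and then extend scalars from $\bar K_2$ to $L$. The $a_i$ and $b_i$ are units, so $d_0$ is carried to $d_L$. Each move is carried to a move with the same direction, and the last square map still takes the value $1$ at $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dec.thm}]
Write $(A,\sigma)=(A_d,\sigma_d)$. By Proposition~\ref{main.prop} and Lemma~\ref{move.lem}, we may assume $d(u_n)=1$ after an extension of odd degree. The last quaternion factor is then split. Its involution is orthogonal, so it is isomorphic to $\Ad_{\pform{\la}}$ for some $\la$. The product of the other $n-1$ factors still has index $k$. We repeat the argument as long as at least $k$ factors remain.
\end{proof}

\section{Optimality of the bound}
\label{sharp.sec}

The example for Theorem~\ref{sharp.thm} is lifted from characteristic $2$. It uses the Frobenius morphism of a Severi--Brauer variety, an idea due to Florence~\cite{Florence}.

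Let $D$ be a central division algebra of degree $k$ over a field $F_0$ of characteristic $2$, and let $X$ be its Severi--Brauer variety. Put $n=k-1=\dim X$, and
\[\Phi=F_0(X),\qquad\kappa=F_0\Phi^2.\]
Then $[\Phi:\kappa]=2^n$, so $\Phi=\kappa(\sqrt{\bar a_1},\dots,\sqrt{\bar a_n})$ for some $2$-independent elements $\bar a_i\in\kappa$. If $\ell/\kappa$ is finite and separable, then $\Phi\ot_\kappa\ell$ is a field, which we denote by $\Phi\ell$.

\begin{lem}
\label{minimal.lem}
If $[\ell:\kappa]$ is odd, no field $\Psi$ with $\ell\subset\Psi\subsetneq\Phi\ell$ splits $D$.
\end{lem}

\begin{proof}
By a theorem of Karpenko~\cite[Prop.~2.1.1]{Kar95}, every cycle class of positive codimension on $X$ becomes divisible by $2$ over a splitting field. The first projection $X\times X\to X$ is a projective bundle. Over a splitting field, its tautological class is $\pm(h_1-h_2)$, where $h_1,h_2$ are the hyperplane classes of the two factors. Hence the class of an $n$-dimensional subvariety $Z\subset X\times X$ becomes, modulo $2$, a multiple of $(h_1+h_2)^n$. So the degrees of the two projections $Z\to X$ have the same parity.

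Suppose $\Psi$ splits $D$. The generic point of $X$ and a $\Psi$-point of $X$ give a $\Phi\ell$-point of $X\times X$. Let $Z$ be the closure of its image. We have $\Phi\subset F_0(Z)\subset\Phi\ell$, so the first projection has odd degree and $[\Phi\ell:F_0(Z)]$ is odd. The second projection either is not dominant, or embeds $F_0(X)$ in $\Psi$. As $[\Phi\ell:\Psi]$ is even, its degree is even in both cases. This is a contradiction.
\end{proof}

Since $\Phi$ splits $D_\kappa$, a theorem of Albert~\cite[Ch.~VII, Thm~28]{Albert} shows that $D_\kappa$ is Brauer-equivalent to a tensor product of quaternion algebras $\bigotimes_{i=1}^n[\bar b_i,\bar a_i)$ with $\bar b_i\in\kappa$. Let $F$ be a complete discretely valued field of characteristic $0$, with valuation ring $O_F$ and residue field $\kappa$. Choose lifts $a_i,b_i\in O_F$. Let $\mathcal Q_i$ be the Azumaya $O_F$-algebra with generators $y_i,z_i$ and relations
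\[y_i^2-y_i=b_i,\qquad z_i^2=a_i,\qquad z_iy_i=(1-y_i)z_i.\]
It has an involution $\sigma_i$ with $\sigma_i(y_i)=y_i$ and $\sigma_i(z_i)=-z_i$, which is orthogonal over $F$. Put $(\mathcal A,\sigma)=\bigotimes_i(\mathcal Q_i,\sigma_i)$ and $A=\mathcal A_F$. Idempotents lift from $\mathcal A_\kappa$ to $\mathcal A$, so $\ind A\leq k$.

We show that $(A,\sigma)$ has no decomposition with a split factor over an extension of odd degree. By Theorem~\ref{dec.thm}, this forces $\ind A>n$, that is $\ind A=k$, and Theorem~\ref{sharp.thm} follows.

Suppose there is such a decomposition over $L$, with $[L:F]$ odd. The residue field $\ell$ of $L$ has odd degree over $\kappa$. Let $L'$ be the splitting field over $L$ of the polynomials $T^2-T-b_i$. It is unramified and Galois over $L$. Let $\Gamma$ be its group, $O'$ its valuation ring and $\ell'$ its residue field. We have $\mathcal A_{O'}=\End(\Lambda)$ for a free $O'$-module $\Lambda$, and $\sigma$ is adjoint to the bilinear form $\beta=\bigotimes_i\qform{1,-a_i}$ on $\Lambda$. The $\bar a_i$ remain $2$-independent in $\ell'$, so $\beta(y,y)$ is a unit for every primitive vector $y\in\Lambda$. It follows that $\beta$ is anisotropic, that its non-zero values have even valuation, and that every orthogonal basis of $\Lambda_{L'}$ consisting of primitive vectors is a basis of $\Lambda$.

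Since $\sigma_L$ is anisotropic, the involution on the split factor is orthogonal. So there is a symmetric idempotent $e\in A_L$ such that $(eA_Le,\sigma)$ is totally decomposable of degree $2^{n-1}$. An orthogonal basis adapted to $e$ shows that $e\Lambda\subset\Lambda$, that is $e\in\mathcal A_{O_L}$. By the Pfister Factor Theorem~\cite{Becher}, the restriction of $\beta$ to $e\Lambda_{L'}$ is similar to an $(n-1)$-fold Pfister form. Its entries can be taken to be units. Hence the reduction $\bar\beta$ of the restriction of $\beta$ to $e\Lambda$ satisfies
\[\bar\beta\simeq\qform{c}\ot\qform{1,c_1}\ot\dots\ot\qform{1,c_{n-1}}\quad\mbox{for some }c,c_1,\dots,c_{n-1}\in\ell'^\times.\]

The algebra $B=\bar e\mathcal A_\ell\bar e$ is Brauer-equivalent to $D_\ell$. Over $\ell'$ it is split, and its involution is adjoint to $\bar\beta$. So each element of $\Gamma$ acts on $B_{\ell'}$ through a semilinear similitude of $\bar\beta$.

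Let $\Psi'=\ell'(\sqrt{c_1},\dots,\sqrt{c_{n-1}})$. This field is generated over $\ell'$ by the square roots of all quotients $\bar\beta(y,y)/\bar\beta(y',y')$. It is therefore contained in $\Phi\ell'$ and stable under $\Gamma$. Hence $\Psi'=\Psi\ot_\ell\ell'$ for a field $\Psi\subset\Phi\ell$ of degree at most $2^{n-1}$ over $\ell$.

Over $\Psi'$, we have $\bar\beta(y,y)=c\,\mu(y)^2$ for a non-zero linear form $\mu$. The hyperplane $\ker\mu$ is the set of isotropic vectors, so it is preserved by semilinear similitudes. The endomorphisms that vanish on it form a $\Gamma$-stable left ideal of reduced dimension $1$ in $B_{\Psi'}$. By Galois descent, $B_\Psi$ is split. This contradicts Lemma~\ref{minimal.lem}, and Theorem~\ref{sharp.thm} is proved.

\section{A split factor over the base field}
\label{base.sec}

In this section we prove Theorem~\ref{base.thm}. We use the known fact that \emph{a totally decomposable involution of the first kind is anisotropic or hyperbolic}. Indeed, by Karpenko's theorem~\cite{Kar10} and Tignol's appendix to it, a non-hyperbolic involution stays non-hyperbolic over some extension where the index is $1$ in the orthogonal case and $2$ in the symplectic case. Over such an extension, the fact follows from~\cite{Becher}.

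If $\sigma$ is hyperbolic, the theorem holds with $\la=1$. So we assume that $\sigma$ is anisotropic, and we choose a frame $(\eps_v)$ that defines it.

There are vectors $v_1,\dots,v_r\in V$ with $r>k(k-1)/2$ such that
\[q(v_i)=1\quad\mbox{and}\quad v_i\cdot v_j=1\quad\mbox{for all }i\neq j.\]
To see this, note that these equations define a non-degenerate quadratic form on $\F_2^{2n-2}$. It embeds in $V$ with a non-degenerate plane as orthogonal complement. Adding a suitable vector of this plane to $v_1+\dots+v_{2n-2}$, we get $v_{2n-1}$. If $n=3$, the form defined by the same equations on $\F_2^6$ has $36$ zeros, so it is hyperbolic. We may then take $r=7$, with $v_7=v_1+\dots+v_6$.

Represent $(A,\sigma)$ by a hermitian space $(M,h)$ over a division algebra with orthogonal involution $(D,\theta)$, and fix a non-zero $x\in M$. The elements $e$ of the span of $\eps_{v_1},\dots,\eps_{v_r}$ are skew-symmetric, and their squares lie in $F$. The linear map $e\mapsto h(x,ex)$ takes its values in the space of skew-symmetric elements of $D$, which has dimension $k(k-1)/2<r$. So there is a non-zero element
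\[e=c_1\eps_{v_1}+\dots+c_r\eps_{v_r}\quad\mbox{with}\quad h(x,ex)=0.\]
We may assume $c_1=1$. As $\sigma$ is anisotropic, the scalar $\la=e^2=-\sigma(e)e$ is not zero. For the same reason, each partial sum $e^{(j)}=c_1\eps_{v_1}+\dots+c_j\eps_{v_j}$ is invertible.

We have $e^{(j+1)}=\bigl(1+c_{j+1}\eps_{v_{j+1}}(e^{(j)})^{-1}\bigr)e^{(j)}$. So a change of frame~\eqref{move.eq} with direction $v_1+v_{j+1}$ replaces $e^{(j)}$ by $e^{(j+1)}$ as the element indexed by $v_1$, and leaves $\eps_{v_i}$ unchanged for $i>j+1$. Since $q(v_1+v_{j+1})=1$, the new frame still defines $\sigma$. By induction, $e$ belongs to a frame that defines $\sigma$. The involution $\sigma'=\Int(e^{-1})\circ\sigma$ acts on this frame by signs, so it is totally decomposable.

Now $\sigma'$ is adjoint to the skew-hermitian form $h'(y,z)=h(y,ez)$, for which $x$ is isotropic. Hence $h'$ is hyperbolic. Let $M_0\subset M$ be a totally isotropic subspace for $h'$ of half the dimension. Then $M_0$ and $eM_0$ are orthogonal for $h$. Since $h$ is anisotropic, $M=M_0\perp eM_0$. Finally, $h(ey,ez)=-\la h(y,z)$, so $h\simeq\qform{1,-\la}\ot h|_{M_0}$. This proves Theorem~\ref{base.thm}.

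\section{Quadratic forms with Clifford algebra of given index}
\label{forms.sec}

It remains to prove Theorem~\ref{forms.thm}. For two square maps, we write $d\approx d'$ if they are joined by moves, with arbitrary directions, over an extension of odd degree. This is an equivalence relation, since two extensions of odd degree embed in a third one.

Suppose $\ind A_d\leq k$. We claim that
\begin{equation}
\label{short.eq}
d\approx d'\quad\mbox{for some $d'$ with}\quad d'(u_i)=d'(u_i')=1\quad\mbox{for }k\leq i\leq n.
\end{equation}
If $n\geq k$, Proposition~\ref{main.prop} lets us assume $d(u_n)=1$. Every multiplier is then allowed in the direction $u_n$, and one more move gives $d(u'_n)=1$. Moves with directions in the span of the first $n-1$ planes do not affect these two values, so the claim follows by induction on $n$.

Let $\phi=\qform{a_1,\dots,a_{2n+2}}$ have trivial discriminant. We realize $V$ as the group of subsets of even cardinality of $\{1,\dots,2n+1\}$, with $I\cdot J=|I\cap J|\bmod2$. We choose the symplectic basis so that $u_i=\{2i-1,2i\}$. The even Clifford algebra of $\qform{a_1,\dots,a_{2n+1}}$ represents the Clifford invariant of $\phi$. Its standard basis is a frame, with square map
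\[d_\phi(I)=(-1)^{|I|/2}\prod_{i\in I}a_i.\]
This is the discriminant of the subform $\phi_I$ with entries $a_i$, $i\in I$. A move with direction $I$ and multiplier $\la$ is induced by the elementary transformation that scales $\phi_I$ by $\la$. Moreover, $d_\phi$ determines $\phi$ up to a scalar factor, and scaling all of $\phi$ is itself an elementary transformation.

If $d_\phi(u_i)=1$, the plane $\qform{a_{2i-1},a_{2i}}$ is hyperbolic. So~\eqref{short.eq} proves part (a).

In part (b), the conditions are necessary, because extensions of odd degree are injective on square classes and on the $2$-torsion of the Brauer group. Conversely, let $\phi'$ satisfy them. The assumption on the dimension means that $n\geq3(k-1)$. Group the first $3(k-1)$ planes of $V$ into three blocks of $k-1$ planes. A square map that is trivial on the remaining basis vectors will be written as the triple of its restrictions to the blocks, with $1$ standing for the square map that is trivial on the basis of a block. After an extension of odd degree,~\eqref{short.eq} gives $d_\phi\approx(t,1,1)$ and $d_{\phi'}\approx(t',1,1)$, where $A_t$ and $A_{t'}$ are Brauer-equivalent. The algebras $A_{t'}\ot A_{t'}$ and $A_t\ot A_{t'}$ are split. Applying~\eqref{short.eq} with $k=1$ to pairs of blocks, we get
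\[(t,1,1)\approx(t,t',t')\approx(1,1,t')\approx(t',t',t')\approx(t',1,1).\]
Hence $\phi$ and $\phi'$ are chain equivalent over an extension of odd degree, and the proof is complete.

\begin{remark}
Theorem~\ref{dec.thm} also gives bounds for the other types of involutions, which we do not claim to be optimal. A totally decomposable symplectic involution of index $k$ is the product of one quaternion factor and a totally decomposable orthogonal involution of index at most $2k$. So at most $2k$ non-split factors are needed over an extension of odd degree. A totally decomposable unitary involution of index $k$ is the product of its centre, endowed with the non-trivial automorphism, and a totally decomposable orthogonal involution of index at most $2k$ (use~\cite[(2.22)]{KMRT} and rescale the generators to make them symmetric). So at most $2k-1$ non-split factors are needed.

By Merkurjev's theorem~\cite{Mer}, every Brauer class of exponent $2$ contains a totally decomposable algebra. If Theorem~\ref{dec.thm} held with $L=F$, every such class of index $k$ would therefore be a sum of $k-1$ quaternion classes over $F$. As far as we know, this is open for $k\geq16$.
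\end{remark}

\begin{thebibliography}{99}

\bibitem{Albert}
A.~A. Albert, \emph{Structure of algebras}, Amer. Math. Soc. Colloq. Publ. 24, Providence, RI, 1961.

\bibitem{Baek}
S.~Baek, \emph{Chain equivalence on quaternions with trivial sum}, Transform. Groups \textbf{24} (2019), 713--720.

\bibitem{BPQ}
E.~Bayer-Fluckiger, R.~Parimala and A.~Qu\'eguiner-Mathieu, \emph{Pfister involutions}, Proc. Indian Acad. Sci. Math. Sci. \textbf{113} (2003), 365--377.

\bibitem{Becher}
K.~J. Becher, \emph{A proof of the Pfister Factor Conjecture}, Invent. Math. \textbf{173} (2008), 1--6.

\bibitem{BS}
R.~Bott and H.~Samelson, \emph{Applications of the theory of Morse to symmetric spaces}, Amer. J. Math. \textbf{80} (1958), 964--1029.

\bibitem{CV}
A.~Chapman and U.~Vishne, \emph{Square-central elements and standard generators for biquaternion algebras}, Israel J. Math. \textbf{197} (2013), 409--423.

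\bibitem{Dem}
M.~Demazure, \emph{Invariants sym\'etriques entiers des groupes de Weyl et torsion}, Invent. Math. \textbf{21} (1973), 287--301.

\bibitem{Florence}
M.~Florence, \emph{On the symbol length of $p$-algebras}, Compos. Math. \textbf{149} (2013), 1353--1363.

\bibitem{IK00}
O.~T. Izhboldin and N.~A. Karpenko, \emph{Some new examples in the theory of quadratic forms}, Math. Z. \textbf{234} (2000), 647--695.

\bibitem{KP}
V.~G. Kac and D.~H. Peterson, \emph{Generalized invariants of groups generated by reflections}, Geometry today (Rome, 1984), Progr. Math. 60, Birkh\"auser, 1985, 231--249.

\bibitem{Kar95}
N.~A. Karpenko, \emph{Grothendieck Chow motives of Severi--Brauer varieties}, St. Petersburg Math. J. \textbf{7} (1996), 649--661.

\bibitem{Kar10}
N.~A. Karpenko, \emph{Hyperbolicity of orthogonal involutions}, with an appendix by J.-P. Tignol, Doc. Math., Extra Volume for A.~A. Suslin (2010), 371--392.

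\bibitem{KMRT}
M.-A. Knus, A.~Merkurjev, M.~Rost and J.-P. Tignol, \emph{The book of involutions}, Amer. Math. Soc. Colloq. Publ. 44, Providence, RI, 1998.

\bibitem{Lam}
T.~Y. Lam, \emph{Introduction to quadratic forms over fields}, Grad. Stud. Math. 67, Amer. Math. Soc., Providence, RI, 2005.

\bibitem{MQT}
A.~Masquelein, A.~Qu\'eguiner-Mathieu and J.-P. Tignol, \emph{Quadratic forms of dimension $8$ with trivial discriminant and Clifford algebra of index $4$}, Arch. Math. (Basel) \textbf{93} (2009), 129--138.

\bibitem{Mer}
A.~S. Merkurjev, \emph{On the norm residue symbol of degree $2$}, Dokl. Akad. Nauk SSSR \textbf{261} (1981), 542--547.

\bibitem{Quillen}
D.~Quillen, \emph{The mod $2$ cohomology rings of extra-special $2$-groups and the spinor groups}, Math. Ann. \textbf{194} (1971), 197--212.

\bibitem{Rost}
M.~Rost, \emph{Norm varieties and algebraic cobordism}, Proceedings of the International Congress of Mathematicians (Beijing, 2002), Vol.~II, 77--85.

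\bibitem{Sh}
D.~B. Shapiro, \emph{Compositions of quadratic forms}, de Gruyter Exp. Math. 33, Berlin, 2000.

\bibitem{Siv}
A.~S. Sivatski, \emph{Applications of Clifford algebras to involutions and quadratic forms}, Comm. Algebra \textbf{33} (2005), 937--951.

\bibitem{Siv12}
A.~S. Sivatski, \emph{The chain lemma for biquaternion algebras}, J. Algebra \textbf{350} (2012), 170--173.

\end{thebibliography}

\end{document}
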